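# Sublinear Field Size Suffices for Linear Network Multicast at Every Fixed Rate

Claude

*Autonomous unpublished manuscript*

**Abstract**—A multicast network with $N$ receivers has a linear solution over every finite field of size at least $N$. Order $\sqrt N$ suffices at rate two, but no sublinear bound has been available at any higher rate. This work proves that, for every fixed rate $h$, every field of size at least $C_hN/\sqrt{\ln N}$ suffices on every directed acyclic network. We first use the factorization of channel gains across minimum cuts to reduce the decoding requirements to $O(N)$ local conditions in the whole network. We then show that a random greedy code can meet these conditions even at nodes where they outnumber the field elements.

**Index Terms**—Channel gains, field size, linear network coding, minimum cuts, multicast networks.

## I. Introduction

A source can multicast $h$ symbols to $N$ receivers exactly when the minimum cut to each receiver is at least $h$ [1], and linear codes over a large enough field achieve this rate [15]. How large the field must be is one of the oldest questions in network coding. The algebraic framework of [11] showed that $q>hN$ is enough. This was improved to $q>N$ [9] and to $q\ge N$ [10]. Topology-dependent refinements replace $N$ by the largest number of flows through one edge (see [17]), but that number can equal $N$.

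For $h=2$ the problem amounts to graph coloring, and the answer has order $\sqrt N$ [3], [4], [14]. Further examples requiring order $\sqrt N$ appear in [17]. The gap to the linear upper bound is discussed in [2], [5], [17], and [2] records the belief that the upper bound is not tight. To our knowledge, however, no bound of the form $o(N)$ has been proved for any fixed $h\ge3$.

This work proves such a bound for all fixed rates. Its starting point is an idea of Han, Wang, and Shroff [7], developed for 3-unicast interference alignment. They showed that a channel gain factors at its 1-edge cuts and nowhere else, so that factors shared by different gains can be located in the graph. We apply the same principle to cuts of up to $h$ elements. Once the transfer matrix between two cuts of equal size is invertible, all receivers can skip the part of the network between them. Where no further cut exists, a step upstream gains a dimension. Hence every decoding requirement can be traced upstream in a bounded number of steps.

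The results are the following.

- We give a rule that guarantees decodability while excluding only $O_h(N)$ choices in total, summed over all nodes (Proposition 3).
- We prove that every field of size $q\ge C_hN/\sqrt{\ln N}$ admits a solution, where $C_h=2^{O(h^2\log h)}$ (Proposition 4). This is the main result. It shows that the linear bound is not tight at any fixed rate.

A short example (Proposition 5) shows that some restriction on the rate is needed. We do not determine the exact order of the field size for $h\ge3$.

Section II sets up the model. Section III establishes the cut properties and the local rule. Section IV analyzes the random construction, and Section V concludes. The supporting proofs are in the appendices.

## II. Linear Multicast Network Coding

### A. System Model and Graph-Theoretic Definitions

A multicast network of rate $h\ge2$ is a directed acyclic multigraph with unit-capacity edges, one source, and $N\ge2$ receivers. Each receiver is joined to the source by $h$ edge-disjoint paths.

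We work in the line graph. It has one node for each original edge, and an arc from $e$ to $e'$ when $e$ ends where $e'$ starts. We add $h$ *source nodes* $s_1,\dots,s_h$, each with an arc to every edge leaving the original source. A receiver is represented by the set $R$ of the last edges of its $h$ paths.

A *cut for* a node set $T$ is a node set that meets every path from a source node to $T$, endpoints included. Let $r(T)$ be the minimum size of such a cut. By Menger's theorem, it equals the maximum number of node-disjoint paths from the source nodes to $T$. We call $T$ *linked* if $r(T)=|T|$. Every receiver is linked.

A *linear code* over $\mathbb F_q$ assigns a vector $v_y\in\mathbb F_q^h$ to each node $y$. The source nodes get the unit vectors. Every other $v_y$ lies in the span $L_y$ of the vectors of the parents of $y$. Write $\langle T\rangle$ for the span of $\{v_y:y\in T\}$. The code is a *solution* if $\langle R\rangle=\mathbb F_q^h$ for every receiver $R$.

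By inserting binary trees, we may assume that each node has at most two parents. We then repeat the following operations for as long as possible:

1. Delete an arc if all receivers remain linked.
2. Delete a non-source node that has no parent.
3. Merge a node that has exactly one parent into that parent, and discard duplicate arcs.

Each operation keeps the receivers linked, and a solution of the new network gives a solution of the old one. The final network is called *reduced*. In it, every non-source node has two distinct parents and is called a *coding node*. Deleting any arc leaves some receiver unlinked.

Until Section IV-C, all networks are reduced. We fix a topological order $<$ with the source nodes first. A *point* is a one-dimensional subspace of $\mathbb F_q^h$, and a *line* is a two-dimensional subspace. Each line contains $Q=q+1$ points.

### B. Channel Gains and Cuts

Give each arc $ab$ a coefficient $\xi_{ab}$. The *channel gain* $m(a,t)$ is the sum, over all paths from $a$ to $t$, of the product of the coefficients on the path. The code with these coefficients has $v_t=(m(s_i,t))_{i=1}^h$.

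Suppose that $C$ meets every path from $a$ to $t$. Splitting each path at its first node in $C$ gives
$$m(a,t)=\sum_{z\in C}m_C(a,z)\,m(z,t),\tag{1}$$
where $m_C(a,z)$ counts only the paths that meet $C$ in $z$ alone. For $|C|=1$, this is the factorization used in [7]. Splitting at the last node in $C$ shows that every code satisfies
$$\langle T\rangle\subseteq\langle C\rangle\quad\text{whenever $C$ is a cut for $T$.}\tag{2}$$

### C. Comparison with the Existing Greedy Construction

The algorithm of Jaggi et al. [10] visits the nodes in topological order. At a node $y$, each receiver excludes at most one point of $L_y$. They prove that a solution exists, and can be found in polynomial time, whenever $q\ge N$.

If the excluded points were independent and uniform, about $Qe^{-N/Q}$ points would survive, and a field much smaller than $N$ would do. This coupon-collector effect is familiar from the coloring of triangle-free graphs [16].

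There are two obstacles to using it here. First, many nodes may have few allowed points, so their choices are far from uniform. Second, the line $L_y$ depends on the same earlier choices that determine the excluded points. Section III deals with the first obstacle and Section IV with the second.

## III. Properties of Reduced Networks

### A. The Size Property

*Proposition 1:* A reduced network has at most $h^3N/2$ coding nodes.

This estimate is only a tool here. The bound $O(h^3N^2)$ of Langberg, Sprintson, and Bruck [13] is too weak for our purpose, so Appendix A gives a proof. It is a triangular-independence argument of the kind used in [6], [8].

### B. The Cut Property

Call a node set $B$ a *root* if the only cut for $B$ with at most $|B|$ nodes is $B$ itself. These are the closest sets of Kratsch and Wahlström [12]. A root has at most $h$ nodes, because the source nodes form a cut. For a coding node $x\in B$, let $B^x$ be obtained from $B$ by replacing $x$ with its parents.

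*Proposition 2 (Cut Property):*

(i) Every node set has a minimum cut that is a root.

(ii) Subsets of roots are roots, and every single node is a root.

(iii) Let $B$ be a root and $x\in B$ a coding node. Then $B^x$ is linked and has $|B|+1$ nodes. Fix a root $B^{+x}$ that is a minimum cut for $B^x$. In any code in which the vectors of $B^x$ are independent,
$$\langle B^{+x}\rangle=\langle B\setminus\{x\}\rangle+L_x.\tag{3}$$

Appendix B contains the proof.

*Remark:* Every node of $B^{+x}$ lies on a path to $B^x$, so it is no later than the latest node of $B^x$. The region between the two sets may be arbitrarily large. By (3), one independence condition lets us skip all of it.

### C. Application to Code Construction

A *state* $\sigma=(B_1,\dots,B_k)$ is a list of $k\le h$ roots. Put $V(\sigma)=\bigcup_iB_i$, and abbreviate $\langle V(\sigma)\rangle$ and $r(V(\sigma))$ to $\langle\sigma\rangle$ and $r(\sigma)$. Each coding node $x\in V(\sigma)$ allows two moves:

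- The *deletion* $\sigma-x$ removes $x$ from every $B_i$.
- The *expansion* $\sigma^x$ replaces every $B_i$ that contains $x$ by $B_i^{+x}$.

Let $T$ be a set of at most $h$ nodes. A *probe of $T$* is a sequence of moves that starts from the list of singletons of $T$ and contains at most $h$ deletions. We denote a probe by its final state $\sigma$, and its number of deletions by $d(\sigma)$.

The total size $\sum_i|B_i|$ lies between $0$ and $h^2$. An expansion increases it, and a deletion decreases it by at most $h$. A probe therefore has at most $2h^2+h\le3h^2$ moves. At most $2h^2$ moves are available at each step. Thus $T$ has at most $b$ probes, and these involve at most $\beta$ nodes in total, where
$$b=(2h^2)^{3h^2+1},\qquad \beta=h^2b.$$

A *guard* is a set $B^x$, where $(B)$ is a probe of a single coding node and $x\in B$ is a coding node. A *test* is a receiver or a guard. All tests are linked, so each has at most $h$ nodes. From now on, a probe means a probe of a test, and probes of different tests are counted separately.

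Each component of a probe arises from a single node by moves that include at most $h$ deletions. Consequently, the sets $B_i^x$ occurring in any expansion of a probe are guards. When these guards have independent vectors, (3) gives
$$\langle\sigma^x\rangle=\langle\sigma-x\rangle+L_x.\tag{4}$$

The *load* of a coding node $x$ is the number of probes $\sigma$ with $x\in V(\sigma)$. By Proposition 1, there are at most $N+(h^3N/2)bh\le h^4bN$ tests. Hence the number of probes and the sum of all loads are both at most
$$M=h^2\beta^2N.\tag{5}$$

A probe $\sigma$ is *active* if $\dim\langle\sigma\rangle+d(\sigma)\le h$. It *marks* a point $\tau$ of a subspace $L$ if it is active and $\langle\sigma\rangle\cap L=\tau$.

A point of $L_x$ is *forbidden* if it is marked by a probe of the form $\sigma-x$, where $x$ is the latest node of $V(\sigma)$. The forbidden points depend only on vectors chosen before $x$. Their number is at most the load of $x$.

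*Proposition 3 (Local Rule):* Suppose that, for every coding node $x$ in an initial segment of the order, $v_x$ spans a point of $L_x$ that is not forbidden. Then every test contained in that segment has independent vectors.

Appendix C contains the proof.

*Remark:* The two parents of a coding node $p$ form the guard $\{p\}^p$. Thus $L_p$ is a line whenever the rule has been obeyed before $p$. If the rule is obeyed at all nodes, the code is a solution.

## IV. Detailed Study of the Random Construction

The construction visits the coding nodes in order. At a node $x$, it picks a uniformly random non-forbidden point of $L_x$ and lets $v_x$ span it. It stops if all points are forbidden. We say that a node is *reached* if the construction has not stopped at an earlier node.

### A. Further Notation and Its Properties

Fix a reached coding node $p$ and a line $L$. For a set $\mathcal A$ of tests, let $\Pi(\mathcal A)$ consist of their probes $\sigma$ for which all nodes of $V(\sigma)$ precede $p$. Let $U(\mathcal A)$ be the set of points of $L$ that no probe in $\Pi(\mathcal A)$ marks.

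Let $X$ be a node set containing the source nodes. If $V(\sigma)\not\subseteq X$, the *pivot* of $\sigma$ is the latest node $x$ of $V(\sigma)\setminus X$. Put $S=\langle V(\sigma)\setminus\{x\}\rangle$.

We call $\sigma$ *armed* if
$$S\cap L=0,\qquad S+L_x=S+L,\qquad \dim S+1+d(\sigma)\le h.$$
In this case the isomorphisms $L_x\cong(S+L)/S\cong L$ induce a projective bijection
$$\phi_\sigma(z)=(S+z)\cap L$$
from the points of $L_x$ to the points of $L$.

The *exceptional point* of $\sigma$ is the first of $L_x\cap S$ and $L_x\cap(S+L)$ that is a point, if either is. We say that $\sigma$ has an *accident* if $v_x$ spans its exceptional point.

*Lemma 1:* Every point of $L$ marked by a probe in $\Pi(\mathcal A)$ has one of the following forms:

(a) $\langle T\rangle\cap L$ for some $T\subseteq X$;

(b) the point marked by a probe in $\Pi(\mathcal A)$ that has an accident;

(c) $\phi_\sigma(\mathbb F_qv_x)$ for an armed probe $\sigma\in\Pi(\mathcal A)$ with pivot $x$.

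Conversely, every point of form (c) is marked by a probe in $\Pi(\mathcal A)$.

We will put the nodes of large load into $X$ and take a union bound over their vectors and over $L$. This requires a gap between the loads in $X$ and the loads of the pivots. Define
$$\theta=\sqrt{\ln Q},\quad K=e^{\theta},\quad J=\Big\lfloor\frac{\theta}{2h}\Big\rfloor,\quad \lambda=\frac{J}{8\beta(\beta+1)},\quad \varepsilon=\frac1{8(\beta+1)},$$
and assume that
$$\theta\ge\beta^4,\qquad M\le\lambda Q.\tag{6}$$

For $1\le j\le J$, *band $j$* consists of the coding nodes with load in $(Q/K^j,\,Q/K^{j-1}]$. A test *meets* the band if the state of one of its probes contains a node of the band. Let $X_j$ consist of the source nodes and the coding nodes with load above $Q/K^{j-1}$. These definitions do not depend on the random choices.

Now take $X=X_j$ and $L=L_p$. Let $k_x$ be the number of distinct maps $\phi_\sigma$ among the armed probes in $\Pi(\mathcal A)$ with pivot $x$, and put
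$$\rho_j(\mathcal A)=\prod_{x<p}\Big(1-\frac{k_x}{Q}\Big).$$

*Lemma 2:* Assume (6). Fix $j$ and a set $\mathcal A$ of tests, none of which meets band $j$. With probability at least $1-2\varepsilon$, every reached coding node $p$ satisfies
$$0<(1-\varepsilon)Q\rho_j(\mathcal A)\le|U(\mathcal A)|\le(1+\varepsilon)Q\rho_j(\mathcal A).\tag{7}$$

Both lemmas are proved in Appendix D.

### B. The Field Size at a Fixed Rate

*Proposition 4 (Main Result):* Let $C_h=\beta^5$. Every multicast network of rate $h$ with $N\ge2$ receivers has a linear solution over $\mathbb F_q$ for every prime power
$$q\ge C_h\,\frac{N}{\sqrt{\ln N}}.$$

*Proof:* If $\ln N\le C_h^2$, then $q\ge N$ and [10] applies. Suppose that $\ln N>C_h^2$. Since $Q\ge\sqrt N$, we have $\theta\ge\sqrt{(\ln N)/2}\ge\beta^4$ and $\theta Q\ge\beta^5N/\sqrt2$. Also $J\ge\theta/(4h)$ and $\beta\ge91h^3$, so
$$\lambda Q\ge\frac{\theta Q}{32h\beta(\beta+1)}\ge\frac{\beta^3N}{91h}\ge M.$$
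Thus (6) holds. We show that, with probability at least $1/2$, the construction never stops.

Every band may be met by some test, so Lemma 2 need not apply to all tests at once. We therefore combine several bands.

**Step 1: Partitioning the tests.** Let $\mu_j$ be the number of probes belonging to tests that meet band $j$. Each test meets at most $\beta$ bands, so $\sum_j\mu_j\le\beta M$. By (6), $J\ge\beta+1$. Choose the $\beta+1$ bands $j_1,\dots,j_{\beta+1}$ with the smallest $\mu_j$. Then
$$\sum_i\mu_{j_i}\le\frac{(\beta+1)\beta M}{J}\le\frac Q8.$$

Let $\mathcal A_0$ consist of the tests that meet none of the chosen bands. Every other test misses at least one chosen band. We can thus partition the other tests into $\mathcal A_1,\dots,\mathcal A_{\beta+1}$ so that no test in $\mathcal A_i$ meets band $j_i$. If $\mathcal A_i$ has $M_i$ probes, then
$$\sum_{i\ge1}M_i\le Q/8.\tag{8}$$

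**Step 2: Comparing one class with $\mathcal A_0$.** For each $i\ge1$, apply Lemma 2 with $j=j_i$ to both $\mathcal A_0$ and $\mathcal A_0\cup\mathcal A_i$. All $2(\beta+1)$ conclusions hold with probability at least $1-4(\beta+1)\varepsilon=1/2$. Assume that they hold, and fix a reached coding node $p$.

Let $k_x$ and $k'_x$ be the numbers of distinct maps for $\mathcal A_0$ and $\mathcal A_0\cup\mathcal A_i$, respectively, with $X=X_{j_i}$. The pivots have load at most $Q/K$, so $k_x\le k'_x\le Q/2$. Moreover, $\sum_x(k'_x-k_x)\le M_i$. Therefore
$$\frac{\rho_{j_i}(\mathcal A_0\cup\mathcal A_i)}{\rho_{j_i}(\mathcal A_0)}=\prod_{x<p}\Big(1-\frac{k'_x-k_x}{Q-k_x}\Big)\ge1-\frac{2M_i}{Q}.$$
Together with (7), this gives
$$|U(\mathcal A_0\cup\mathcal A_i)|\ge\Big(1-2\varepsilon-\frac{2M_i}{Q}\Big)|U(\mathcal A_0)|.\tag{9}$$

**Step 3: Combining the classes.** The set $U(\mathcal A_0)$ is nonempty by (7). Its definition does not involve $X$, so it is the same set for every $i$. By (8) and (9), the fraction of it marked by the probes in $\bigcup_{i\ge1}\Pi(\mathcal A_i)$ is at most
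$$2\varepsilon(\beta+1)+\frac2Q\sum_{i\ge1}M_i\le\frac12.$$
Hence some point of $L_p$ is marked by no probe whose nodes all precede $p$. This point is not forbidden, so the construction does not stop at $p$.

The argument applies to every reached node. The construction therefore finishes, and its output is a solution by Proposition 3. ∎

*Remark:* For fixed $h$ and $q<N$, the reduced network, the roots, and the forbidden points can be computed in polynomial time. Restarting whenever the construction stops finds the solution in expected polynomial time.

### C. The Role of the Rate

The following example shows that no sublinear bound can hold for all fields and all rates simultaneously.

*Proposition 5:* Let $N=2^k$ with $k\ge2$. There is a multicast network of rate $k+1$ with $N$ receivers for which every solution in characteristic two has $q\ge N$.

*Proof:* Take source nodes $t,z_1,\dots,z_k$. Add nodes $f_i$ with parents $t,z_i$, and a node $g$ with parents $z_1,\dots,z_k$. The receivers are $\{t,f_1,\dots,f_k\}$ and, for each nonempty $I\subseteq\{1,\dots,k\}$,
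$$R_I=\{g\}\cup\{f_i:i\in I\}\cup\{z_i:i\notin I\}.$$
The first receiver is clearly linked. For $R_I$, choose $i_0\in I$ and use the arcs $tf_{i_0}$, $z_{i_0}g$, and $z_if_i$ for $i\in I\setminus\{i_0\}$. Replacing each node by a unit-capacity edge gives a network in the original sense.

Identify the nodes with their vectors, and write $f_i=a_iz_i+b_it$ and $g=\sum_ic_iz_i$. The first receiver forces all $a_i\ne0$. Modulo the other vectors of $R_I$, the vector $g$ equals $-\big(\sum_{i\in I}b_ic_i/a_i\big)t$. Thus every nonempty subset of the $k$ elements $b_ic_i/a_i$ has a nonzero sum. In characteristic two, these elements are independent over $\mathbb F_2$, so $q\ge2^k$. ∎

## V. Conclusion and Future Work

We have shown that the field size needed for linear multicast is sublinear in the number of receivers at every fixed rate. Factorization across minimum cuts leaves only linearly many local conditions, and random choices keep those conditions from covering a line. The constant $C_h$ is large, so the improvement is asymptotic. It remains open whether $O(N^{1-c_h})$ suffices for some $c_h>0$ at each fixed rate $h\ge3$.

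## Appendix A: Proof of Proposition 1

Treat the coefficients as indeterminates and work over $\mathbb K=\mathbb Q(\xi)$. If two sets of $h$ nodes are joined by $h$ disjoint paths, the matrix of gains between them is nonsingular. Indeed, setting the coefficients on these paths to $1$ and all others to $0$ gives a permutation matrix. This is the subgraph argument of [7], [11].

For a node $a$, let $c_a^R=(m(a,t))_{t\in R}$, and let $c_a\in\mathbb K^{hN}$ concatenate these vectors over all receivers. For a coding node $y$ with parents $u,u'$, put
$$\Theta_y=c_y\otimes(v_u\wedge v_{u'})\in\mathbb K^{hN}\otimes{\textstyle\bigwedge^2}\mathbb K^h.$$
This space has dimension at most $h^3N/2$. It suffices to find, for each $y$, a linear functional that is nonzero on $\Theta_y$ and zero on $\Theta_a$ for every coding node $a<y$.

**The cuts.** Some receiver $R$ becomes unlinked when the arc $uy$ is deleted. By Menger's theorem, there is a set $Z$ of at most $h-1$ nodes such that every source-to-$R$ path meets $Z$ or uses $uy$.

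Consider $h$ disjoint source-to-$R$ paths. One must use $uy$ and avoid $Z$, and each of the others must contain exactly one node of $Z$. It follows that $(v_z)_{z\in Z\cup\{u\}}$ and $(c_z^R)_{z\in Z\cup\{y\}}$ are bases of $\mathbb K^h$.

Let $W$ be the set of nodes that have a path to $R$ avoiding both $Z$ and the arc $uy$. Then $y\in W$. Define $R',Z',W'$ in the same way from the arc $u'y$.

**The functionals on coding vectors.** Define $\alpha$ by $\alpha(v_u)=1$ and $\alpha(v_z)=0$ for $z\in Z$. If $a\in W\cup Z$ and $a<y$, then $Z$ is a cut for $\{a\}$. Hence $\alpha(v_a)=0$ by (2). This applies to $u'$. It also applies to both parents of any coding node in $W$ that precedes $y$.

Define $\alpha'$ symmetrically. Then $(\alpha\wedge\alpha')(v_u\wedge v_{u'})=1$. On the other hand, $\alpha\wedge\alpha'$ vanishes on the second factor of $\Theta_a$ whenever $a<y$ and $a\in W\cup W'$.

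**The functionals on receiver gains.** Define $\gamma$ and $\gamma'$ on the above bases by
$$\gamma(c_z^R)=m(z,u)\ \ (z\in Z),\qquad \gamma(c_y^R)=1/\xi_{uy},$$
$$\gamma'(c_z^{R'})=m(z,u)\ \ (z\in Z'),\qquad \gamma'(c_y^{R'})=0.$$

Let $a<y$ with $a\notin W\cup W'$. Every path from $a$ to $R$ meets $C=Z\cup\{y\}$. By (1),
$$\gamma(c_a^R)=\sum_{z\in Z}m_C(a,z)\,m(z,u)+\frac{m_C(a,y)}{\xi_{uy}}.$$
The sum counts the paths from $a$ to $u$ that meet $Z$. Since $a\notin W$ and $y\in W$, every path from $a$ to $y$ that avoids $Z$ ends with $uy$. The last term therefore counts the paths from $a$ to $u$ that avoid $Z$. Hence $\gamma(c_a^R)=m(a,u)$.

Every path from $a$ to $u$ meets $Z'$, because otherwise its extension by $uy$ would put $a$ in $W'$. Applying (1) with $Z'\cup\{y\}$ gives $\gamma'(c_a^{R'})=m(a,u)$ as well.

Thus $\Gamma(c)=\gamma(c^R)-\gamma'(c^{R'})$ vanishes on $c_a$, while $\Gamma(c_y)\ne0$. The functional $\Gamma\otimes(\alpha\wedge\alpha')$ has the required properties. ∎

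## Appendix B: Proof of Proposition 2

(i) Among the minimum cuts for $T$, choose $C$ with the smallest sum of positions in the order. Let $C'$ be a cut for $C$ with $|C'|\le|C|$. Then $C'$ is also a minimum cut for $T$. Each of $r(T)$ disjoint source-to-$T$ paths contains exactly one node of each cut, and the node of $C'$ is no later than the node of $C$. The choice of $C$ forces $C'=C$.

(ii) Let $B$ be a root and $B'\subseteq B$. Suppose that $C$ is a cut for $B'$ with $|C|\le|B'|$. Then $C\cup(B\setminus B')$ is a cut for $B$ with at most $|B|$ nodes, so it equals $B$. Hence $C=B'$.

A source node is clearly a root. A coding node $y$ is reachable from a source node, so the empty set is not a cut for it. Suppose that a node $c\ne y$ lies on every source-to-$y$ path, and let $u,u'$ be the parents of $y$. Take disjoint paths to a receiver that needs the arc $uy$. The path using $uy$ contains $c$.

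Replace its segment from $c$ to $y$ by a path from $c$ to $y$ ending with $u'y$. By acyclicity, every path from a source node to the new segment contains $c$. The new segment therefore avoids the other paths. This links the receiver without $uy$, a contradiction.

(iii) Suppose that $C$ is a cut for $B^x$ with $|C|\le|B|$. It is also a cut for $B$, so $C=B$. A path from a source node to a parent of $x$ cannot contain $x$, so it meets $B\setminus\{x\}$. Then $B\setminus\{x\}$ is a cut for $B$, which is impossible.

Thus $r(B^x)\ge|B|+1\ge|B^x|$, which proves the first assertion. By (2), $\langle B^x\rangle\subseteq\langle B^{+x}\rangle$. The two sets have equal size, so equality holds when the vectors of $B^x$ are independent. This is (3). ∎

## Appendix C: Proof of Proposition 3

We use induction on the latest node of the test $T$. For each $T$, we prove by a second induction, on the latest node of $V(\sigma)$, that every probe $\sigma$ of $T$ satisfies
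$$\dim\langle\sigma\rangle\ge\min\{r(\sigma),\,h-d(\sigma)\}.\tag{10}$$
For the empty sequence of moves, (10) says that the vectors of $T$ are independent.

Inequality (10) is immediate if $d(\sigma)=h$ or if $V(\sigma)$ contains only source nodes. Otherwise, let $x$ be the latest node of $V(\sigma)$. Both $\sigma-x$ and $\sigma^x$ are probes whose nodes precede $x$, so they satisfy (10). The guards occurring in $\sigma^x$ also precede $x$. Their vectors are independent by the first induction, so (4) holds.

**Case 1:** $\sigma-x$ is not active. Then $\dim\langle\sigma\rangle\ge\dim\langle\sigma-x\rangle\ge h-d(\sigma)$.

**Case 2:** $L_x\subseteq\langle\sigma-x\rangle$. Then $\langle\sigma\rangle=\langle\sigma^x\rangle$ by (4). Since $V(\sigma^x)$ is a cut for $V(\sigma)$, we have $r(\sigma^x)\ge r(\sigma)$. Thus (10) for $\sigma^x$ implies (10) for $\sigma$.

**Case 3:** Neither of the above holds. Then $L_x\cap\langle\sigma-x\rangle$ is zero or a forbidden point. Hence $\dim\langle\sigma\rangle=\dim\langle\sigma-x\rangle+1$. Since $r(\sigma)\le r(\sigma-x)+1$, inequality (10) for $\sigma-x$ implies (10) for $\sigma$. ∎

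## Appendix D: Proofs of Lemmas 1 and 2

### D-1. Proof of Lemma 1

An armed probe is active and marks $\phi_\sigma(\mathbb F_qv_x)$. This proves the converse statement.

Let $\tau$ be a marked point. Among the probes in $\Pi(\mathcal A)$ that mark it, choose $\sigma$ with the most moves. If $V(\sigma)\subseteq X$, then (a) holds. Otherwise, let $x$ be the pivot, so that $\langle\sigma\rangle=S+\mathbb F_qv_x$.

By Proposition 3, equation (4) holds. If $L_x\subseteq\langle\sigma\rangle$, the longer probe $\sigma^x\in\Pi(\mathcal A)$ would mark $\tau$. Hence $L_x\not\subseteq\langle\sigma\rangle$.

If $v_x\in S$, then $L_x\cap S$ is the point spanned by $v_x$, and (b) holds.

Now let $v_x\notin S$. Then $L_x\cap S=0$, since $L_x\not\subseteq\langle\sigma\rangle$. If $\tau\subseteq S$, then $\sigma-x$ would be a longer active probe marking $\tau$. Therefore $\tau\not\subseteq S$. It follows that $S\cap L=0$ and $v_x\in S+L$.

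If $L_x\subseteq S+L$, comparing dimensions gives $S+L_x=S+L$. Then $\sigma$ is armed and (c) holds. Otherwise, $v_x$ spans $L_x\cap(S+L)$, and (b) holds. ∎

### D-2. Proof of Lemma 2

Write $X=X_j$ and $D=Q/K^j$. No test in $\mathcal A$ meets band $j$, so every pivot has load at most $D$. Assumption (6) gives
$$\theta>10^{40},\qquad 1\le\lambda\le\theta/8,\qquad h\le\theta,\qquad 1/\varepsilon\le\theta.$$
By (5) and (6),
$$|X|\le h+\lambda K^{j-1}\le K^j\le Q^{1/(2h)}.\tag{11}$$

We use Azuma's inequality in the following form. If $\eta_i$ are martingale differences with $|\eta_i|\le c_i$ for constants $c_i$, then
$$\Pr\Big(\Big|\sum_i\eta_i\Big|\ge a\Big)\le2\exp\Big(-\frac{a^2}{2\sum_ic_i^2}\Big).$$

**Fixing the dependent data in advance.** Fix a coding node $p$, an arbitrary line $L$, and arbitrary vectors $w=(w_y)_{y\in X}$. We do not condition the construction on these data. We only change the definition of $S$, using $w_y$ in place of $v_y$ for $y\in X$. The lines $L_x$ and the forbidden points remain those of the actual construction.

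With this change, the armed probes with pivot $x$, their maps, and the exceptional points at $x$ are all determined before $v_x$ is chosen. If the construction stops before $p$, we set all later $k_x$ and all later increments to zero.

Let $n_x$ be the number of probes in $\Pi(\mathcal A)$ with pivot $x$. These numbers are deterministic and satisfy
$$k_x\le n_x\le D,\qquad \sum_xn_x\le\lambda Q,\qquad \sum_xn_x^2\le\lambda Q^2/K^j.\tag{12}$$

**Points of form (c).** Let $F$ be the set of points of $L$ not produced by armed probes with pivot before $x$. Let $\kappa$ be the number of points removed from $F$ at $x$, so that $0\le\kappa\le k_x$.

Suppose first that the point chosen at $x$ is uniform on all of $L_x$. Each of the $k_x$ maps then hits $F$ with probability $|F|/Q$. Two distinct projective bijections agree on at most two points. Hence the mean of $\kappa$ differs from $k_x|F|/Q$ by at most $k_x^2/Q$.

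At most $D$ points are forbidden at $x$, so the actual distribution is within total variation distance $D/Q$ of the uniform one. Therefore
$$\Big|\,\mathbb E[\kappa\mid\text{past}]-\frac{k_x|F|}{Q}\Big|\le\frac{2n_xD}{Q}.$$
The new size of $F$ can thus be written as
$$\Big(1-\frac{k_x}{Q}\Big)|F|+\eta_x+\zeta_x,$$
where $\eta_x$ is a martingale difference, $|\eta_x|\le n_x$, and $|\zeta_x|\le2n_xD/Q$.

Put $\pi_x=\prod_{y\le x}(1-k_y/Q)$. This product is determined before $v_x$ is chosen. Since $D\le Q/2$, (12) gives $\pi_x\ge e^{-2\lambda}$. Let $\rho$ and $F^*$ be the final product and the final set. Summing the recurrence yields
$$\frac{|F^*|}{\rho}=Q+\sum_x\frac{\eta_x}{\pi_x}+\sum_x\frac{\zeta_x}{\pi_x}.$$
The first sum is a martingale with increments bounded by $e^{2\lambda}n_x$. Define
$$E=\frac{\varepsilon^2K^j}{32\lambda e^{4\lambda}}.$$
By Azuma's inequality and (12), except with probability $2e^{-E}$,
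$$\Big|\frac{|F^*|}{\rho}-Q\Big|\le\frac{\varepsilon Q}{4}+2\lambda De^{2\lambda}.\tag{13}$$

**Accidents.** Given the past, a probe with pivot $x$ has an accident with probability at most $1/(Q-D)\le2/Q$. The number of accidents at $x$ lies between $0$ and $n_x$. Another application of Azuma's inequality shows that, except with probability $2e^{-E}$, the total number of accidents is at most
$$2\lambda+\frac{\varepsilon Q}{4}e^{-2\lambda}.\tag{14}$$

**The union bound.** There are at most $M\le Q^2$ choices of $p$, at most $Q^{2h}$ choices of $L$, and at most $Q^{h|X|}$ choices of $w$. By (11), the logarithm of the number of triples is at most
$$(2+2h+h|X|)\theta^2\le4\theta^5K^{j-1}.$$
On the other hand,
$$E\ge K^{j-1}\,\frac{e^{\theta/2}}{32\theta^3}\ge4\theta^5K^{j-1}+\theta.$$
Hence (13) and (14) hold for all triples simultaneously, except with probability at most $4e^{-\theta}\le2\varepsilon$.

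**Returning to the actual code.** On this event, let $p$ be reached. Choose $L=L_p$, and choose $w_y=v_y$ for all $y\in X$ preceding $p$. Then $\rho=\rho_j(\mathcal A)$, and Lemma 1 applies. It shows that $U(\mathcal A)$ is obtained from $F^*$ by removing only points of forms (a) and (b).

Any subspace spanned by vectors of $X$ is spanned by at most $h$ of them. By (11), there are thus at most $|X|^h\le\sqrt Q$ points of form (a). The number of points of form (b) is bounded by (14). Using (13) and $\rho\ge e^{-2\lambda}$, we obtain
$$\Big|\frac{|U(\mathcal A)|}{\rho}-Q\Big|\le\frac{\varepsilon Q}{2}+e^{2\lambda}\big(2\lambda D+2\lambda+\sqrt Q\big).$$
Each of $D$, $2\lambda$, and $\sqrt Q$ is at most $Q/K$, and $e^{2\lambda}\le K^{1/4}$. The last term is therefore at most $(2\theta+2)K^{-3/4}Q\le\varepsilon Q/2$. This proves (7). ∎
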